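\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\A{\mathcal A}
\def\til{\widetilde}
\def\diam{\operatorname{diam}}

\title{Quasigeodesic flows with hairpins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every closed oriented negatively curved manifold of odd dimension $n\ge 5$ carries a nonsingular flow whose lifted flowlines are concatenations of at most $3n+6$ uniform quasigeodesics, and double back only along the lifts of finitely many closed geodesics. The same estimates hold for every $C^0$--close vector field, and the chain recurrent set of the flow is hyperbolic. The proof needs only a torsion-free non-elementary hyperbolic fundamental group and vanishing Euler characteristic. In this generality the doubling back cannot be avoided, even in a finite cover.
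\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

A flow on a closed manifold $M$ is \emph{quasigeodesic} if its flowlines lift to quasigeodesics in $\til M$. Thurston asked whether every closed hyperbolic $3$--manifold has one. Manifolds which fiber over the circle do (Zeghib \cite{Z}), and so do those with positive first Betti number (Fenley--Mosher \cite{FM}). Calegari \cite{C} showed that the answer is negative in general: such a flow makes $\pi_1(M)$ act faithfully on a circle, which is impossible for the Weeks manifold. We now know that quasigeodesic flows in dimension $3$ are very rigid objects. They have closed orbits (Frankel \cite{F}), and they can be deformed to pseudo-Anosov flows (Frankel--Landry \cite{FL}); see also Calegari--Loukidou \cite{CL}.

Thurston's question makes sense in every odd dimension, and above dimension $3$ very little is known. Cusped hyperbolic manifolds which fiber over the circle exist in dimension $5$ (Italiano--Martelli--Migliorini \cite{IMM}) and in dimension $7$ (Guo \cite{G}). Virtual fibering in general is a conjecture, surveyed by Kielak \cite{K}. In any case, fibrations say nothing about a manifold whose first Betti number is zero.

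Here we prove an existence theorem which applies to every closed oriented negatively curved manifold of odd dimension at least $5$, without passing to a cover. It falls short of answering Thurston's question, because the flows we construct are not quasigeodesic. However, they fail in just one way. A flowline may run for a long time along one of finitely many closed geodesics, turn around, and come back. We call this a \emph{hairpin}. The number of turns on a flowline is bounded in terms of the dimension alone, and all the estimates survive $C^0$--small perturbations of the vector field.

The closest earlier constructions are due to Wilson and to Asimov. Wilson's plugs \cite{W} trap all flowlines near a few invariant tori. They depend on an exact matching of entry and exit points, and give no control after a perturbation. Asimov \cite{A} showed that a closed manifold of dimension at least $4$ with $\chi=0$ has a round handle decomposition, and hence a nonsingular Morse--Smale flow. His construction produces contractible closed orbits.

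We use Asimov's method of pairing handles, but we make each pair into a different kind of handle. Its core is $P\times S^1$, where $P$ is a pair of pants which carries a Schottky subgroup of $\pi_1(M)$, and $S^1$ is Asimov's contractible circle. The point is that $P\times S^1$ is the unit tangent bundle of $P$. So instead of rotating the circle, we may run the geodesic flow of $P$.

\subsection{Conventions}

Manifolds are smooth and oriented, and corners are rounded without comment. Throughout, $M$ is a closed connected Riemannian manifold, and $G=\pi_1(M)$ is torsion-free, word-hyperbolic and non-elementary. We fix a basepoint $o\in\til M$. For the basic theory of hyperbolic spaces and quasiconvex subgroups we refer to \cite{CDP}.

\subsection{Statement of results}

In Section \ref{sec2} we make the notion of a hairpin precise. An \emph{$\epsilon$--path} of a vector field $X$ is a path whose velocity is always within $\epsilon$ of $X$. Given a finite set $\A\subset G$, a path in $\til M$ is \emph{$(N,k)$ quasigeodesic modulo $\A$} if it consists of at most $N$ pieces, each a $k$ quasigeodesic, and two pieces can run together for a long time only along an axis of a conjugate of an element of $\A$. See Definition \ref{modulo}.

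In Section \ref{sec3} we construct a flow on $P\times S^1$, and in Section \ref{sec4} we show how to find copies of $P\times S^1$ in a handle decomposition. These are combined in Section \ref{sec5} to give our main result.

\begin{thmA}
Let $M$ be a closed oriented manifold of dimension $n\ge5$ with $\chi(M)=0$, whose fundamental group is torsion-free, word-hyperbolic and non-elementary. There are a nonsingular smooth vector field $X$ on $M$, a finite set $\A\subset\pi_1(M)\setminus\{1\}$, and constants $\epsilon,k>0$, such that every $\epsilon$--path of $X$ lifts to a path which is $(3n+6,k)$ quasigeodesic modulo $\A$. The chain recurrent set of $X$ is a finite union of hyperbolic closed orbits and horseshoes.
\end{thmA}

\begin{corB}
On every closed oriented negatively curved manifold of odd dimension at least $5$ there is a nonempty $C^0$--open set of nonsingular $C^1$ vector fields with the following properties.
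\begin{enumerate}
\item Each half of each lifted flowline is a quasigeodesic ray. Its asymptotic speed is at least a positive constant which is independent of the flowline and the vector field.
\item Each lifted flowline is a quasigeodesic, unless both of its ends converge to the same endpoint of a lift of one of finitely many fixed closed geodesics.
\end{enumerate}
\end{corB}

In Section \ref{sec6} we show that the hairpins cannot be removed from Theorem A.

\begin{thmC}
The flows constructed in Theorem A are not quasigeodesic. Moreover, if $M$ satisfies the hypotheses of Theorem A and $n$ is odd, then so does $M\#(S^2\times S^{n-2})$, and no finite cover of this manifold has a quasigeodesic flow.
\end{thmC}

\section{Hairpins}\label{sec2}

Paths are parameterized by intervals, which may be unbounded. A path $\alpha$ in $\til M$ is a \emph{$k$ quasigeodesic} if
$$\frac1k|s-t|-k\le d(\alpha(s),\alpha(t))\le k|s-t|+k$$
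for all $s,t$. We write $N_r$ for the $r$--neighborhood of a set.

\begin{defn}\label{modulo}
Let $\A\subset G\setminus\{1\}$ be finite. An \emph{axis} of $\A$ is a set $g\langle a\rangle o$ with $g\in G$ and $a\in\A$. A path in $\til M$ is \emph{$(N,k)$ quasigeodesic modulo $\A$} if it is a concatenation of at most $N$ pieces, each a $k$ quasigeodesic and each labeled \emph{peripheral} or \emph{free}, such that
\begin{enumerate}
\item each peripheral piece lies in the $k$--neighborhood of a single axis; and
\item any two different free pieces $\beta,\beta'$ satisfy
$$\diam\big(N_r(\beta)\cap N_r(\beta')\big)\le 2r+k\quad\text{for all }r\ge0.$$
\end{enumerate}
\end{defn}

The next lemma says that such a path can go wrong only along an axis.

\begin{lem}\label{consequences}
Let $\alpha$ be $(N,k)$ quasigeodesic modulo $\A$.
\begin{enumerate}
\item If every peripheral piece has duration at most $\ell$, then $\alpha$ is a quasigeodesic, with a constant depending only on $M,N,k$ and $\ell$.
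\item If $\alpha$ is defined on $\mathbb R$, then its two halves are quasigeodesic rays, and
$$\liminf_{|t|\to\infty} d(\alpha(0),\alpha(t))/|t|\ge 1/k.$$
Either $\alpha$ is a quasigeodesic, or both rays converge to the same endpoint of an axis.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), close up a compact subpath by a geodesic of length $d$. This gives a quasigeodesic polygon with at most $N+1$ sides, so each side lies within a uniform distance $c$ of the union of the others. A free piece spends a bounded amount of time within $c$ of the other pieces, and time at most $k(d+2c+k)$ within $c$ of the closing geodesic. So the duration of the subpath is at most an affine function of $d$.

For (2), the first and last pieces are unbounded $k$ quasigeodesics, which proves the first assertion. If their ideal endpoints differ, $\alpha$ is a quasigeodesic. If they agree, the two pieces are asymptotic. They cannot both be free, so one of them follows an axis.
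\end{proof}

\begin{defn}
Let $X$ be a smooth vector field on a compact Riemannian manifold $V$, possibly with boundary. An \emph{$\epsilon$--path} of $X$ is a $C^1$ path $\alpha$ in $V$ with $|\alpha'(t)-X(\alpha(t))|\le\epsilon$ for all $t$. The \emph{trapped set} of $X$ is the union of the flowlines which remain in $V$ for all positive and negative time.
\end{defn}

\begin{lem}\label{compactness}
Let $U$ be a neighborhood of the trapped set. There are $\epsilon,T>0$ such that every $\epsilon$--path defined on $[t-T,t+T]$ lies in $U$ at time $t$.
\end{lem}
\begin{proof}
Otherwise there are $(1/j)$--paths defined on $[-j,j]$ which are outside $U$ at time $0$. By the Arzel\`a--Ascoli theorem a subsequence converges to a complete flowline, which is not contained in the interior of $U$.
\end{proof}

\begin{lem}\label{stability}
Let $\iota\colon V\to M$ be smooth. Suppose the flowlines in the trapped set of $X$ map to paths which lift to uniform quasigeodesics in $\til M$. Then the same is true of all $\epsilon$--paths of $X$, for some $\epsilon>0$.
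\end{lem}
\begin{proof}
Let the trapped flowlines give $k_0$ quasigeodesics. By Gromov's local-to-global principle \cite[Chapter 3]{CDP} there are $c,k_1$ such that a path is a $k_1$ quasigeodesic whenever all its subpaths of duration at most $c$ are $(k_0+1)$ quasigeodesics. If $U$ and $\epsilon$ are small, an $\epsilon$--path starting in $U$ stays very close to a trapped flowline for time $c$, by Gronwall's inequality. So $\epsilon$--paths contained in $U$ give $k_1$ quasigeodesics. By Lemma \ref{compactness}, after decreasing $\epsilon$, every $\epsilon$--path lies in $U$ except for initial and final segments of bounded duration.
\end{proof}

\section{A flow on the product of a pair of pants and a circle}\label{sec3}

The geodesic flow of a pair of pants with convex boundary points inwards along half of each boundary torus. We need a flow which points outwards everywhere, so we feed the incoming half from a repelling closed orbit.

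\begin{construct}\label{pantsflow}
Take a complete hyperbolic pair of pants with three funnels, and let $P$ be the closed $3$--neighborhood of its convex core. Let $Q$ be the unit tangent bundle of $P$, and fix a trivialization $Q=P\times S^1$.

In a funnel the metric is $dr^2+\cosh^2r\,ds^2$, where $r\ge0$ is the distance to the core and $s$ runs around a circle. Let $\theta$ be the angle of a unit vector with $\partial_r$. Choose a smooth nondecreasing function $\kappa$ which vanishes for $r\le1$, with $\kappa(2)=1$ and $\kappa'(2)>0$. Define $Y$ to be the geodesic vector field over the core, and in each funnel put
$$\dot r=\cos\theta+\kappa(r),\qquad \dot\theta=-\tanh r\,\sin\theta,\qquad \dot s=\frac{\sin\theta}{\cosh r}+\kappa(r).$$
For $r\le 1$ these are the geodesic equations, so $Y$ is smooth. It points outwards along $\partial Q$, since $\kappa(3)>1$.

For $r>0$, the only zero of $(\dot r,\dot\theta)$ is $(r,\theta)=(2,\pi)$, where $\dot s=1$. So $Y$ is nonsingular. The linearization at this zero has eigenvalues $\kappa'(2)$ and $\tanh 2$. Thus each funnel contains a hyperbolic repelling closed orbit, which we call a \emph{source}.
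\end{construct}

Let $\Lambda\subset Q$ be the set of unit vectors tangent to complete geodesics in the convex core. This is a suspended horseshoe, and a hyperbolic set for $Y$.

\begin{lem}\label{trapped}
Every trapped flowline of $Y$ outside $\Lambda$ converges to a source in negative time.
\end{lem}
\begin{proof}
Such a flowline has $r>0$ at some time $t_0$. Put $u=\dot r$. Then
$$\dot u=\tanh r\,\sin^2\theta+\kappa'(r)\,u.$$
If $r>0$ and $u>0$ at some moment, then $u$ never decreases afterwards, and the flowline leaves $Q$. So $u\le0$ whenever $r>0$. Hence $r$ is nonincreasing on $(-\infty,t_0]$, and has a positive limit as $t\to-\infty$. On the $\alpha$--limit set $r$ is constant, so $u=\dot u=0$ there. This forces $\sin\theta=0$, and then $(r,\theta)=(2,\pi)$.
\end{proof}

\begin{lem}\label{twopieces}
Let $\iota\colon P\times S^1\to M$ be a smooth map which is null-homotopic on the circle factor, and takes $\pi_1(P)$ isomorphically to a quasiconvex subgroup $F<G$. Let $\A$ be the image of the three boundary elements of $P$. There are $\epsilon,k>0$ such that every $\epsilon$--path of $Y$ gives a concatenation of two $k$ quasigeodesics in $\til M$, either of which may be empty. The first lies within distance $k$ of an axis of $\A$, and the second within distance $k$ of a set $gFo$.
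\end{lem}
\begin{proof}
Let $D$ be the union of three small solid tori around the sources, chosen so that $Y$ points out of $D$, and $\dot s\ge1/2$ on $D$. For small $\epsilon$, an $\epsilon$--path cannot enter $D$. So it consists of a path in $D$ followed by a path in $Q\setminus\operatorname{int}D$.

The first path winds around a boundary curve of $P$ at definite speed, so it gives a uniform quasigeodesic near an axis. By Lemma \ref{trapped}, the trapped set of $Q\setminus\operatorname{int}D$ is $\Lambda$. Flowlines in $\Lambda$ project to geodesics in $P$. Since $F$ is quasiconvex, $\iota$ induces a quasi-isometric embedding $\til P\times S^1\to\til M$. So Lemma \ref{stability} applies to the second path. Its lift stays near a set $gFo$ because $Q$ is compact and $\iota_*\pi_1(Q)=F$.
\end{proof}

\section{Pairs of handles}\label{sec4}

\subsection{Handles with a given core}

\begin{defn}
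Let $C$ be a compact manifold, possibly with boundary. A \emph{$C$--handle of index $j$} is a product $C\times D^j\times D^l$ attached along $C\times\partial D^j\times D^l$. Its \emph{core} is $C\times0\times0$.
\end{defn}

When $C$ is a point this is an ordinary handle, and when $C=S^1$ it is a \emph{round handle}. We call an ordinary handle \emph{trivial} if it is the lower member of a standard cancelling pair introduced in a ball.

\begin{lem}\label{pants}
Let $L_0$ be a compact manifold of dimension $m\ge3$, and attach an $i$--handle $h$ to the interior of the top of $L_0\times I$, where $1\le i\le m-1$. Let $p,q$ be distinct points of its attaching sphere, and let $a\in\pi_1(L_0,p)$ and $b\in\pi_1(L_0,q)$.

The same cobordism can be obtained from $L_0\times I$ by attaching a $P$--handle of index $i-1$, followed by two disjoint round $i$--handles whose cores are homotopic to $a$ and $b$. Two boundary loops which generate $\pi_1(P)$ represent $a$ and $b$, joined by an arc across $h$.
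\end{lem}
\begin{proof}
Represent $a$ and $b$ by disjoint embedded circles away from $h$, joined to $p$ and $q$ by arcs. The first circle has a neighborhood $S^1\times D^{m-1}$. Introduce a cancelling pair of handles of indices $i-1$ and $i$ over $D^{m-1}$, and multiply by $S^1$. This gives a cancelling pair of round handles
$$R_a=S^1\times D^{i-1}\times D^{m-i+1},\qquad R_a'=S^1\times D^i\times D^{m-i}.$$
Define $R_b$ and $R_b'$ in the same way.

Since $m-i\ge1$, a sphere $\mathrm{point}\times\partial D^i\times\mathrm{point}$ can be pushed sideways off the attaching region of $R_a'$. Call the result $\Sigma_a$. It meets $R_a$ in a single disk $\mathrm{point}\times D^{i-1}\times\mathrm{point}$, and it bounds a disk in the level above $R_a'$. So taking the band sum of the attaching sphere of $h$ with $\Sigma_a$ and $\Sigma_b$, along the two chosen arcs, changes it only by an isotopy in the top level. When $i=1$, this moves the two feet of $h$ onto $R_a$ and $R_b$.

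The new attaching sphere misses $R_a'$ and $R_b'$, so we may attach $h$ before them. It crosses each of $R_a$ and $R_b$ in one disk. By uniqueness of disks and of tubular neighborhoods, we may write $h=I\times D^{i-1}\times D^{m-i+1}$ so that its two ends are glued to $R_a$ and $R_b$ preserving the factor $D^{i-1}$. Then
$$R_a\cup h\cup R_b=D^{i-1}\times B,$$
attached along $\partial D^{i-1}\times B$, where $B$ is the boundary connected sum of two copies of $S^1\times D^{m-i+1}$. Since $B=P\times D^{m-i}$, this is the required $P$--handle.
\end{proof}

\subsection{Paired layers}

From now on $n\ge5$.

\begin{defn}
A \emph{paired layer} on a closed connected $(n-1)$--manifold $L$ is a cobordism obtained from $L\times I$ by attaching equally many $i$--handles and $(i+1)$--handles along pairwise disjoint regions, for some $1\le i\le n-3$. When $i=1$ we require the $2$--handles to be trivial.
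\end{defn}

Match the $i$--handles with the $(i+1)$--handles arbitrarily. The fundamental lemma of Asimov \cite{A} says that each pair can be replaced by a round handle. We repeat its proof, because we need the product structure of the round handle to extend along prescribed loops.

\begin{lem}\label{pair}
For each pair $h^i,h^{i+1}$ in a paired layer, choose distinct points $p,q$ of the attaching sphere of $h^i$, and classes $a\in\pi_1(L,p)$ and $b\in\pi_1(L,q)$. Then the layer is obtained from $L\times I$ by attaching disjoint $(P\times S^1)$--handles, one for each pair, followed by disjoint $(S^1\times S^1)$--handles, two for each pair.

In each core the last circle factor is null-homotopic. Two boundary loops which generate $\pi_1(P)$ represent $a$ and $b$, joined across $h^i$. The first factors of the two tori represent $a$ and $b$.
\end{lem}
\begin{proof}
Write the attaching region of $h^i$ as $S^{i-1}\times D^{n-i-2}\times D^2$, and note that $n-i-2\ge1$. Form a manifold $B$ by adding two $1$--handles to $S^{i-1}\times D^{n-i-2}$, one with both feet near $p$ and one with both feet near $q$. Extend the attaching map to an embedding of $B\times D^2$ in $L$, in which these $1$--handles follow arcs representing $a$ and $b$. All attaching spheres have codimension at least $2$ in $L$, so the arcs can be chosen to miss them. Put $L_0=B\times[\frac12,1]$. Polar coordinates on $D^2$ embed $L_0\times S^1$ in $L$, with null-homotopic circle factor.

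Attach an $i$--handle $h$ to $L_0\times I$ along $S^{i-1}\times0\times\frac34$. Then $h\times S^1$ is a round $i$--handle attached to $L$. Cut $S^1$ into two arcs $J$ and $J'$. The piece $h\times J$ is an ordinary $i$--handle, whose attaching map is isotopic to that of $h^i$. The piece $h\times J'$ is a trivial $(i+1)$--handle: its attaching sphere bounds the framed ball formed by $S^{i-1}\times0\times\frac34D^2$ and a thickened parallel copy of the core disk of $h\times J$.

If $h^{i+1}$ is trivial, we have replaced the pair by $h\times S^1$. If not, then $i\ge2$. Choose a small $i$--disk in $S^{i-1}\times J'$, away from $\{p,q\}\times J'$. After shrinking $L_0\times S^1$ towards its spine, change its embedding over this disk by a framed connected sum with the attaching sphere of $h^{i+1}$. The spine has dimension $\max(i,2)\le n-3$, so there is room for the connecting tube. This does not affect $h\times J$, or the homotopy classes of $a$, $b$ and the circle factor. The handle $h\times J'$ is now attached along the connected sum of a trivial framed sphere with the attaching sphere of $h^{i+1}$. So again $h\times S^1$ replaces the pair.

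Now apply Lemma \ref{pants} to $(L_0\times I)\cup h$, with $m=n-2$, and multiply the resulting decomposition by $S^1$. Everything takes place near the two attaching spheres and some arcs. Since $\dim L\ge4$, we can treat all the pairs at once, in disjoint regions.
\end{proof}

\subsection{Trading handles}

A cobordism is an \emph{upward layer} if it is a paired layer on its lower boundary, and a \emph{downward layer} if it is a paired layer on its upper boundary.

\begin{lem}\label{layers}
Let $W$ be a compact connected $n$--dimensional cobordism, with $\partial_-W$ and $\partial_+W$ nonempty and connected, and $\chi(W,\partial_-W)=0$. Then $W$ is a stack of $3$ upward layers followed by $n-3$ downward layers.

Every loop in $\partial_-W$ is freely homotopic into the lower boundary of each upward layer. Every loop in $\partial_+W$ is freely homotopic into the upper boundary of each downward layer.
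\end{lem}
\begin{proof}
Start with a handle decomposition, ordered by index, with no handles of index $0$ or $n$. Suppose some $j$--handles are attached to a connected level, where $1\le j\le n-3$. For each of them, introduce a cancelling pair of indices $j+1$ and $j+2$ in a small ball. The $j$--handles and the new $(j+1)$--handles form a paired layer, and the new $(j+2)$--handles are left over. We call this \emph{trading} the $j$--handles.

Trade the $1$--handles. Then turn $W$ upside down, and trade the handles of dual index $1,2,\dots,n-4$ in turn, reordering the remaining handles by index each time. We get one upward layer at the bottom and $n-4$ downward layers at the top. Between them is a cobordism with handles only of index $2$ and $3$. There are equally many of each, because $\chi(W,\partial_-W)=0$. We still have to make their attaching regions disjoint.

Let $L$ be the level between the $2$--handles and the $3$--handles. Trade the $2$--handles, using balls in $L$ which miss the belt regions of the $2$--handles and the attaching regions of the $3$--handles. This gives a second upward layer, followed by $4$--handles. Seen from $L$, these are $(n-4)$--handles attached inside the chosen balls. Trade them upside down, inside the same balls. This gives a downward layer just below $L$. Beneath it are left over handles of dual index $n-2$; that is, $2$--handles, as many as we started with.

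The new $2$--handles and the new downward layer lie in the columns under the chosen balls. The original $3$--handles are attached outside these columns. So we may lower them past the downward layer, and attach them at the same time as the new $2$--handles, along disjoint regions. This is the third upward layer.

The handles in the upward layers have index at most $3$, so their attaching spheres have codimension at least $2$. Hence, starting from $\partial_-W$, the levels stay connected, and loops can be pushed from each level to the next. The handles in the downward layers have dual index at most $n-3$, and the same argument applies from $\partial_+W$.
\end{proof}

\section{Construction of the flow}\label{sec5}

\subsection{Choosing the subgroups}

Call two subgroups of $G$ \emph{independent} if every conjugate of the first meets the second trivially. Call two elements independent if the cyclic groups they generate are independent.

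\begin{lem}\label{overlap}
If $H,H'$ are independent quasiconvex subgroups, there is $k$ such that
$$\diam\big(N_r(gHo)\cap N_r(g'H'o)\big)\le2r+k$$
for all $g,g'\in G$ and $r\ge0$.
\end{lem}
\begin{proof}
Fix $c$. The elements $(gh)^{-1}g'h'$, for $h\in H$ and $h'\in H'$, are all distinct, by independence. So the number of pairs $(h,h')$ with $d(gho,g'h'o)\le2c$ is bounded independently of $g$ and $g'$. This bounds the length of a geodesic contained in $N_c(gHo)\cap N_c(g'H'o)$.

Now take a geodesic between two points of $N_r(gHo)\cap N_r(g'H'o)$. By hyperbolicity and quasiconvexity there is $c$, independent of $r,g,g'$, such that this geodesic lies in both $c$--neighborhoods once length $r+c$ is removed from each end.
\end{proof}

\begin{lem}\label{schottky}
Let $H_-,H_+$ be quasiconvex subgroups, and let $y_1,\dots,y_{2s}$ be nontrivial elements which are independent of each other and of $H_\pm$. For large $m$, the groups $F_j=\langle y_{2j-1}^m,y_{2j}^m\rangle$ are free of rank $2$, quasiconvex, and independent of each other and of $H_\pm$.
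\end{lem}
\begin{proof}
A reduced word in the generators of $F_j$ determines a path in $\til M$ made of segments of axes, alternating between translates of the axes of $y_{2j-1}$ and $y_{2j}$. These segments are long when $m$ is large, and consecutive ones have bounded overlap by Lemma \ref{overlap}. By the local-to-global principle, the path is a quasigeodesic with constants independent of $m$. So $F_j$ is free of rank $2$ and quasiconvex.

Suppose a nontrivial element of $F_j$ is conjugate into $F_l$ with $l\ne j$. The two corresponding bi-infinite periodic paths, suitably translated, lie a uniformly bounded distance apart. Then some axis segment of the first runs along some axis segment of the second, for a distance which tends to infinity with $m$. This contradicts Lemma \ref{overlap}. Similarly, if the element is conjugate into $H_\pm$, a whole axis segment runs along a set $gH_\pm o$, which is also impossible for large $m$.
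\end{proof}

I.~Kapovich \cite{Kap} proved that a torsion-free non-elementary hyperbolic group contains a malnormal quasiconvex free subgroup of rank $2$. A free group of rank $2$ contains malnormal subgroups of every finite rank. So $G$ contains a malnormal quasiconvex free subgroup $E$ with basis $a_-,t_-,a_+,t_+$. Put
$$H_\pm=\langle a_\pm,\ t_\pm a_\pm t_\pm^{-1}\rangle,\qquad x_{\pm,j}=a_\pm t_\pm^{\,j}\quad(j\ge1).$$
By malnormality, nontrivial elements of $E$ are conjugate in $G$ only if they are conjugate in $E$. The groups $H_-$ and $H_+$ lie in complementary free factors, so they are independent. Abelianizing $E$ shows that the elements $x_{\pm,j}$ are independent of each other and of both $H_-$ and $H_+$.

\subsection{Decomposing the manifold}

To use Lemma \ref{pair} we need levels which carry many independent loops. We provide these by starting with two caps.

\begin{construct}\label{caps}
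Embed $P\times D^{n-2}$ in $M$ as the neighborhood of a graph, so that two boundary loops which generate $\pi_1(P)$ represent $a_-$ and $t_-a_-t_-^{-1}$. Inside it take
$$P\times S^1\times D^{n-3}\subset P\times D^2\times D^{n-4}.$$
This is a $(P\times S^1)$--handle of index $0$, with null-homotopic circle factor. It has a spine of dimension $2$.

The two boundary loops are freely homotopic in $M$, through an annulus whose transverse arc represents $t_-$. Since $n\ge5$, general position lets us embed this annulus outside the handle, with its boundary on the handle. A neighborhood of the annulus is a round $1$--handle. Let $W_-$ be the union of the two handles. Construct $W_+$ in the same way from $a_+$ and $t_+$, disjoint from $W_-$.

Each $W_\pm$ has Euler characteristic $0$, and a spine of codimension at least $3$. Hence $\partial W_\pm$ is connected and carries the subgroup $\langle a_\pm,t_\pm\rangle$. The complement $W$ of the interiors of $W_-$ and $W_+$ is connected, and $\chi(W,\partial W_-)=\chi(M)$.
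\end{construct}

\begin{thmA}
Let $M$ be a closed oriented manifold of dimension $n\ge5$ with $\chi(M)=0$, whose fundamental group is torsion-free, word-hyperbolic and non-elementary. There are a nonsingular smooth vector field $X$ on $M$, a finite set $\A\subset\pi_1(M)\setminus\{1\}$, and constants $\epsilon,k>0$, such that every $\epsilon$--path of $X$ lifts to a path which is $(3n+6,k)$ quasigeodesic modulo $\A$. The chain recurrent set of $X$ is a finite union of hyperbolic closed orbits and horseshoes.
\end{thmA}
\begin{proof}
\emph{The decomposition.} Write $M=W_-\cup W\cup W_+$ as in Construction \ref{caps}, and divide $W$ into $n$ paired layers by Lemma \ref{layers}. To each pair of handles in an upward layer assign two of the elements $x_{-,j}$. To each pair in a downward layer assign two of the elements $x_{+,j}$. Use no element twice.

By Lemma \ref{layers}, the two conjugacy classes assigned to a pair are represented by loops $a,b$ in the level to which the pair is attached, based as in Lemma \ref{pair}. Joining these loops across the handle $h^i$ gives two elements of $G$, up to simultaneous conjugacy. All the elements obtained in this way are independent of each other and of $H_\pm$. Choose $m$ for them by Lemma \ref{schottky}, and apply Lemma \ref{pair} with the loops $a^m$ and $b^m$.

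Now each of the $n$ layers and each of the two caps is divided into two \emph{slabs}. One slab is built from disjoint $(P\times S^1)$--handles. The other is built from disjoint handles whose cores are tori or circles. The pants carry pairwise independent quasiconvex subgroups, on which their fundamental groups map isomorphically. Let $\A$ consist of the boundary elements of all the pants. The first factor of each torus, and each core circle, represents a conjugate of an element of $\A$ or its inverse.

\emph{The vector field.} On each core $C$ we choose a nonsingular vector field $Y$ which points outwards along $\partial C$. On $P\times S^1$ it is given by Construction \ref{pantsflow}. On a circle it is $\partial_s$. On a torus it is $\partial_s+\sin\phi\,\partial_\phi$, where $\phi$ is the coordinate on the null-homotopic factor. On the handle $C\times D^j\times D^l$, with disk coordinates $x$ and $y$, take
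$$Y-\sum x_\mu\partial_{x_\mu}+\sum y_\nu\partial_{y_\nu}.$$
This field is nonsingular. It enters along the attaching region and leaves along the rest of the boundary.

Just as for ordinary handles, these fields join up with the vertical field on the collar. We get a nonsingular field on each slab, transverse to its boundary, whose trapped set is the union of the trapped sets of $Y$ in the cores. In the downward layers and in $W_+$ we do this upside down, and then reverse the sign. The fields now fit together to a nonsingular field $X$ on $M$, which crosses every boundary between slabs in the direction from $W_-$ to $W_+$.

Consequently the chain recurrent set lies in the union of the trapped sets of the slabs. A flow restricted to its chain recurrent set is again chain recurrent \cite{Con}. So by Lemma \ref{trapped}, this set consists of the core circles, two closed orbits in each torus, and the sources and the horseshoe $\Lambda$ in each $P\times S^1$. Each is hyperbolic in its core, and the normal dynamics are linear and hyperbolic.

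\emph{The estimates.} For small $\epsilon$, an $\epsilon$--path crosses the boundaries between slabs in the same direction as $X$. So it visits each slab during at most one interval of time. By Lemma \ref{compactness}, apart from initial and final segments of bounded duration, it spends this interval close to the core of a single handle. There, its projection to the core is a $c\epsilon$--path for $Y$ or $-Y$, where $c$ is a fixed constant. The path and its projection have lifts a bounded distance apart.

If the core is a torus or a circle, the projection moves at definite speed in the coordinate $s$. It gives one peripheral piece. If the core is $P\times S^1$, then Lemma \ref{twopieces} gives one peripheral piece and one other, which we label free. Absorbing the segments of bounded duration into adjacent pieces, we obtain a concatenation of at most $3(n+2)$ uniform quasigeodesics.

Different free pieces come from different handles. They lie uniformly close to sets $gFo$ and $g'F'o$ with $F$ and $F'$ independent. So Lemma \ref{overlap} gives condition (2) of Definition \ref{modulo}, after enlarging $k$.
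\end{proof}

\begin{proof}[Proof of Corollary B]
A closed manifold of odd dimension has $\chi=0$. If it is negatively curved, its fundamental group is torsion-free, word-hyperbolic and non-elementary. So Theorem A applies, and the axes of $\A$ lie a bounded distance from the lifts of finitely many closed geodesics. The flowlines of any vector field within $\epsilon$ of $X$ are $\epsilon$--paths of $X$. Now apply Lemma \ref{consequences}.
\end{proof}

\section{Hairpins are necessary}\label{sec6}

We use two facts from \cite{C}. A quasigeodesic flow is uniformly quasigeodesic \cite[Lemma 3.10 and Remark 3.11]{C}, and the map $e^+\colon\til M\to\partial G$ which sends a point to the forward endpoint of its flowline is continuous \cite[Lemma 4.3]{C}. They are stated there in dimension $3$, but they depend only on the compactness of $M$, the local-to-global principle, and the stability of quasigeodesics. So they hold in our setting.

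\begin{thmC}
The flows constructed in Theorem A are not quasigeodesic. Moreover, if $M$ satisfies the hypotheses of Theorem A and $n$ is odd, then so does $M\#(S^2\times S^{n-2})$, and no finite cover of this manifold has a quasigeodesic flow.
\end{thmC}
\begin{proof}
In the flows of Theorem A, the last piece of each lifted flowline stays near a coset of one of finitely many quasiconvex free subgroups. So the image of $e^+$ lies in a countable union of compact totally disconnected subsets of $\partial G$. By the countable sum theorem of dimension theory, such a union has dimension $0$. If the flow were quasigeodesic, $e^+$ would be continuous, and hence constant. Then $G$ would fix a point of $\partial G$, which is impossible.

Now let $n$ be odd, and put $M'=M\#(S^2\times S^{n-2})$. It has the same fundamental group as $M$, and Euler characteristic $0$. Its universal cover contains a $2$--sphere and an $(n-2)$--sphere with intersection number $\pm1$. A quasigeodesic flow on a finite cover of $M'$ would be uniformly quasigeodesic. Flowing for a long time would therefore isotope the first sphere off the second, which is absurd.
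\end{proof}

\begin{rmk}
The manifolds $M'$ are not aspherical, so Theorem C leaves Thurston's question open for negatively curved manifolds of higher dimension. Its proof does show that a positive answer needs flowlines which are not confined to countably many quasiconvex free subgroups.
\end{rmk}

\end{document}
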